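\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\newtheorem{rem}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\SK}{\mathbb{S}_{KU}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\slo}{\mathrm{sl}_1}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\kZ}{k_G^{\Z}}

\title{Idempotent splittings of units and the equivariant stable Adams conjecture}
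\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the stable Adams conjecture for every finite group $G$: at each prime, the $J$-homomorphism is invariant under Adams operations as a map of genuine $G$-spectra, where the transfers of the target are the Hill--Hopkins--Ravenel norms. At odd primes, we split the connected cover of the $K$-local $G$-sphere off the genuine $G$-spectrum of units of the sphere, and we compute the image of $J$. Unlike its classical counterpart, this image need not be a direct summand. We also prove the Adams--Priddy uniqueness theorem for genuine $G$-spectra.

The proofs rest on an idempotent splitting. The blocks of a $G$-$E_\infty$ ring spectrum usually lack some norms, but their connected spectra of units admit all of them.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. We first describe the idempotent splitting of the units of a $G$-$E_\infty$ ring spectrum, where $G$ is a finite group; see \S\ref{ss:intro units}. We then use it to extend three basic theorems on $K$-theory and the $J$-homomorphism to genuine $G$-spectra. These are our main results, and they are stated in \S\ref{ss:intro J}.

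Let us recall the classical theorems, working at a prime $p$. The \emph{stable Adams conjecture}, proved by Friedlander and by Bhattacharya and Kitchloo \cite{Fri80,BK,Fri26}, says that the complex $J$-homomorphism is invariant under Adams operations as a map of spectra. Sullivan split the image of $J$ off the space of units of the sphere, and for odd $p$ this is a splitting of spectra by work of May, Quinn, Ray and Tornehave \cite{May}. Finally, Adams and Priddy \cite{AP} showed that $BSU$ has only one infinite delooping, so that direct sum and tensor product give equivalent spectra.

Equivariantly, there is more structure to preserve. The units of a $G$-$E_\infty$ ring spectrum $R$ form a genuine $G$-spectrum $\gl R$ whose transfers are the multiplicative norms of \cite{HHR}. We write $\slo R=\tau_{\geq1}\gl R$. The assignment $V\mapsto S^V$ takes induced representations to norms, so the $J$-homomorphism is a map of genuine $G$-spectra.

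\begin{problem}\label{problem}
Decide whether the following hold in genuine $G$-spectra.
\begin{enumerate}[(1)]
\item The $J$-homomorphism is invariant under Adams operations.
\item The $J$-homomorphism factors through a $K$-theoretic summand of the units of the sphere.
\item Induction and tensor induction define equivalent deloopings of a suitable connected cover of equivariant $K$-theory.
\end{enumerate}
\end{problem}

The earlier work known to us concerns $G$-spaces. Equivariant forms of the Adams conjecture for vector bundles are due to tom Dieck and Hauschild \cite[Ch.~11]{tD}, Fiedorowicz, Hauschild and May \cite{FHM}, and McClure \cite{McC}. French \cite{Fre} split a factor containing the image of $J$ off the $p$-completed $G$-connected cover of $Q_GS^0$, provided that no prime divisor of $|G|$ is congruent to $1$ modulo $p$. For $p$-groups, Balderrama, Hou and Zhang \cite{BHZ} combine the classical splitting of spaces with the Segal conjecture, an idea that we also use.

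We solve Problem~\ref{problem} $p$-adically for all finite groups: parts (1) and (3) at all primes, and part (2) at odd primes, as in the classical case.

\subsection{Idempotent splittings of units}\label{ss:intro units}
Let $O^p(H)$ be the smallest normal subgroup of $p$-power index in $H$, and call $L$ \emph{$p$-perfect} if $O^p(L)=L$. By Dress \cite{Dre}, the primitive idempotents $e_L$ of the $p$-local Burnside ring correspond to the conjugacy classes $(L)$ of $p$-perfect subgroups. They split every $p$-local $G$-spectrum into \emph{blocks}. B\"ohme \cite{Boe1,Boe2} determined which norms pass to the blocks of the sphere and of $K$-theory. Among the non-zero blocks, only that of the trivial subgroup is a $G$-$E_\infty$ ring. So one cannot approach Problem~\ref{problem} by splitting the rings.

Instead, we let the idempotents act on the units, through the norms. Put $W_L=N_G(L)/L$. Let $B_L$ be right adjoint to the geometric fixed point functor $\Phi^L$ from $p$-local $G$-spectra to $p$-local spectra with $W_L$-action. We say that $R$ satisfies \emph{$p$-descent} if $R^H\to (R^K)^{hH/K}$ is an equivalence for all $H\leq G$, where $K=O^p(H)$. This holds for the $p$-completions of the sphere and of $KU_G$.

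\begin{thm}\label{thm units}
Let $R$ be a $p$-local $G$-$E_\infty$ ring spectrum and let $L\leq G$ be $p$-perfect.
\begin{enumerate}[i)]
\item The genuine $G$-spectrum $e_L\,\slo R$ agrees with $\slo(R[e_L^{-1}])$ as a presheaf of spectra on the orbit category.
\item There is a natural $W_L$-equivariant equivalence $\Phi^L(\gl R)_{(p)}\simeq \gl(\Phi^LR)_{(p)}$.
\item If $R$ satisfies $p$-descent, there is an equivalence of genuine $G$-spectra
\[ (\gl R)_{(p)}\simeq\prod_{(L)}\tau_{\geq0}B_L\bigl(\gl(\Phi^LR)_{(p)}\bigr). \]
\end{enumerate}
\end{thm}

\subsection{$K$-theory and the $J$-homomorphism}\label{ss:intro J}
Write $\sphere$ for the $p$-completed $G$-sphere and $k_G$ for the $p$-completion of $ku_G=\tau_{\geq0}KU_G$. Let $\kZ\subset k_G$ consist of the components indexed by $RU(H)\subset RU(H)\otimes\Z_p$, for $H\leq G$. It is the equivariant analogue of $\Z\times BU_p$. Let $\pic_G$ be the genuine $G$-spectrum whose $H$-fixed points are the Picard spectrum of $p$-complete $H$-spectra, with the norms as transfers.

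\begin{thm}[Equivariant stable Adams conjecture]\label{thm adams}
Let $G$ be a finite group, $p$ a prime, and $q$ a positive integer prime to $p|G|$. Then
\[ J\circ\psi^q\simeq J\colon\ \kZ\longrightarrow\pic_G \]
as maps of genuine $G$-spectra.
\end{thm}

Let $\SK$ be the Bousfield localization of the $G$-sphere at $KU_G/p$. It is a $G$-$E_\infty$ ring spectrum. Put $j_G=\tau_{\geq1}\SK$, with its usual additive transfers.

\begin{thm}\label{thm splitting}
Let $p$ be odd. There is a map of genuine $G$-spectra $\alpha_G\colon j_G\to\slo\sphere$ such that
\begin{enumerate}[i)]
\item the map $J\colon\Sigma^{-1}\tau_{\geq2}k_G\to\slo\sphere$ factors through $\alpha_G$;
\item the composite $j_G\to\slo\sphere\to\slo\SK$ is an equivalence.
\end{enumerate}
Hence $\slo\sphere\simeq j_G\times c_G$ as genuine $G$-spectra, where $c_G$ is the fibre of $\slo\sphere\to\slo\SK$.
\end{thm}

For $G$-spaces we obtain a splitting at every prime, including $2$, with no hypothesis on $G$; see Corollary~\ref{cor spaces}.

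We can now read off the image of $J$. Let $r$ be a positive integer that topologically generates $\Z_p^\times$. For a cyclic subgroup $C\leq G$, let $W_C^0=C_G(C)/C\leq W_C$.

\begin{thm}\label{thm image}
Let $p$ be odd and $n\geq1$, and let $(C)$ range over the conjugacy classes of cyclic subgroups of order prime to $p$.
\begin{enumerate}[i)]
\item The group $\pi^G_{2n-1}\sphere$ has the direct summand
\[ \pi^G_{2n-1}j_G\cong\bigoplus_{(C)}KU_p^{-2n}(BW_C)/(\psi^r-1). \]
The image of $J$ is the sum of the images of the transfers from $KU_p^{-2n}(BW_C^0)$.
\item If all indices $[N_G(C):C_G(C)]$ are prime to $p$, then the image of $J$ is this entire summand, and it is isomorphic to $\bigoplus_\chi\Z/w_n(\chi)$. Here $\chi$ ranges over the Galois orbits of irreducible characters of $G$, and $w_n(\chi)$ is the largest power of $p$ that divides $q^n-1$ for all $q$ prime to $p|G|$ with $\psi^q\chi=\chi$.
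\item For every odd $p$ there is a metacyclic group $G$ such that the image of $J$ is not a direct summand of $\pi_1^G\sphere$.
\end{enumerate}
\end{thm}

The hypothesis in ii) follows from French's, and it also holds for all nilpotent groups. Our last result answers part (3) of Problem~\ref{problem}.

\begin{thm}[Equivariant Adams--Priddy theorem]\label{thm AP}
Let $p$ be any prime. If $X$ is a connective genuine $G$-spectrum and $\Omega^\infty X\simeq\Omega^\infty\tau_{\geq4}k_G$ as pointed $G$-spaces, then $X\simeq\tau_{\geq4}k_G$. In particular,
\[ \tau_{\geq4}\,\gl\bigl((KU_G)_p\bigr)\simeq\tau_{\geq4}(KU_G)_p \]
as genuine $G$-spectra.
\end{thm}

\begin{rem}
The main external inputs are the non-equivariant stable Adams conjecture and the completion theorems of Atiyah--Segal and Carlsson, in the form given in \cite{AHJM1,AHJM2}. The description of blocks in terms of Weyl groups goes back to Araki \cite{Ara}. The non-equivariant part of the proof of Theorem~\ref{thm AP} follows ideas of Adams--Priddy and Bousfield \cite{AP,Bou87}, and the resulting equivalence for the units is an equivariant form of Rezk's logarithm \cite{Rez}.
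\end{rem}

\subsection{Organization}
In \S\ref{s:blocks} we reconstruct $G$-spectra that satisfy $p$-descent from their geometric fixed points. In \S\ref{s:units} we apply this to units and to $K$-theory, and prove Theorems~\ref{thm units} and~\ref{thm AP}. Theorems~\ref{thm adams}, \ref{thm splitting} and~\ref{thm image} are proved in \S\ref{s:J}.

\section{Idempotent splittings of $G$-spectra}\label{s:blocks}

This section shows that a $p$-local $G$-spectrum satisfying $p$-descent can be recovered without knowing its transfers. We fix conventions in \S\ref{ss:prelim}, describe the blocks in terms of restrictions in \S\ref{ss:blocks}, and carry out the reconstruction in \S\ref{ss:descent}.

\subsection{Preliminaries}\label{ss:prelim}
All $G$-spectra are genuine. We regard them as spectral Mackey functors \cite{GM}, and $G$-spaces as presheaves on the orbit category. Truncation, $p$-localization and $p$-completion $X\mapsto X_p$ are computed on each fixed point spectrum $X^H$. A \emph{$\tau_{\geq n}$-equivalence} is a map that induces isomorphisms on homotopy groups in degrees $\geq n$. Since $\tau_{\geq n}$ is a right adjoint, these maps are closed under limits.

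The categories $\Sp^H$ form a Mackey functor of symmetric monoidal $\infty$-categories whose transfers are the norms. Its value at a $G$-set depends only on the action groupoid, and $\Phi^L\colon\Sp^L\to\Sp$ is natural in self-equivalences of the groupoid $BL$; see \cite[\S9]{BH}. For $K,H'\leq H$ we have
\begin{equation}\label{eq diagonal}
\Phi^KN_{H'}^HX\simeq\bigwedge_{h\in K\backslash H/H'}\Phi^{K^h\cap H'}X .
\end{equation}
Fix a family of subgroups and a spectrum $E$, and consider the maps $f$ such that $\Phi^Kf$ is an $E$-equivalence for all $K$ in the family. By \eqref{eq diagonal}, they are preserved by norms. The localized categories therefore inherit norms, and the localization preserves $G$-$E_\infty$ rings \cite[Cor.~7.10]{GW}. This applies in particular to $p$-completion.

Passing to invertible objects gives $\pic_G$. The units of a $G$-$E_\infty$ ring satisfy $(\gl R)^H=\gl(R^H)$, compatibly with restrictions (cf.~\cite{San}), and $\tau_{\geq1}\pic_G\simeq\Sigma\gl\sphere$.

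The spectrum $KU_G$ is a $G$-$E_\infty$ ring \cite{Joa}. Its connective cover $ku_G$ is the group completion of the Mackey functor of topological groupoids of unitary representations, cf.~\cite[\S\S6.3--6.4]{Sch}. One-point compactification takes indexed sums to indexed smash products, and so defines $J\colon ku_G\to\pic_G$. The $G$-spectrum $\kZ$ is the pushout of $ku_G$ along $\tau_{\geq2}ku_G\to\tau_{\geq2}k_G$. Since $\tau_{\geq2}\pic_G$ is $p$-complete, $J$ extends uniquely to $\kZ$.

\subsection{Blocks and geometric fixed points}\label{ss:blocks}
The mark of $e_L$ at a subgroup $H$ is one if $O^p(H)$ is conjugate to $L$, and zero otherwise \cite{Dre}. Let $\cF_L$ be the family of subgroups $H$ such that $O^p(H)$ is conjugate to a subgroup of $L$. Let $\cF_L'$ be defined in the same way using proper subgroups of $L$.

\begin{lemma}\label{lem blocks}
Let $L$ be $p$-perfect, $M$ a $p$-local Mackey functor and $X$ a $p$-local $G$-spectrum.
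\begin{enumerate}[(1)]
\item The group $e_LM(L)$ consists of the elements of $M(L)$ that restrict to zero on all proper subgroups.
\item The $W_L$-equivariant map $(e_LX)^L\to\Phi^LX$ is an equivalence. In particular, $\Phi^L$ commutes with truncation and $p$-completion.
\item The block $e_LX$ is the fibre of $F(E\cF_{L+},X)\to F(E\cF'_{L+},X)$. In particular, the pointed $W_L$-space $\Omega^\infty\Phi^LX$ depends only on the pointed $G$-space $\Omega^\infty X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $e_L$ restricts to zero on the proper subgroups of $L$. The restriction of $1-e_L$ to $L$ has mark zero at $L$, so it is a linear combination of orbits $L/K$ with $K\neq L$. Such an orbit acts by restriction to $K$ followed by transfer. This proves (1). Since $e_LX$ vanishes on the proper subgroups of $L$, we have $(e_LX)^L\simeq\Phi^L(e_LX)\simeq\Phi^LX$, which is (2).

Let $\cF$ be either of the two families, and let $e_\cF$ be the sum of the $e_{L'}$ with $L'\in\cF$. Its marks are one on $\cF$ and zero elsewhere. Hence $E\cF_+\to S^0\to e_\cF S^0_{(p)}$ is a $p$-local equivalence on all geometric fixed points, and $X\to F(E\cF_+,X)$ is the projection onto $e_\cF X$. Now (3) follows from $e_{\cF_L}-e_{\cF'_L}=e_L$.
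\end{proof}

\subsection{Descent}\label{ss:descent}

\begin{definition}
A $G$-spectrum $X$ satisfies \emph{$p$-descent in degrees $\geq n$} if $X^H\to(X^K)^{hH/K}$ is a $\tau_{\geq n}$-equivalence for all $H\leq G$, where $K=O^p(H)$.
\end{definition}

This condition passes to retracts and depends only on $\tau_{\geq n}X$. For $n\geq0$ it depends only on the pointed $G$-space $\Omega^\infty X$.

By adjunction, the value of $B_LY$ at a finite $G$-set $T$ is
\begin{equation}\label{eq B}
(B_LY)(T)\simeq F(T^L_+,Y)^{hW_L},
\end{equation}
naturally in maps of $G$-sets.

\begin{prop}\label{prop reconstruction}
The following hold for $p$-local $G$-spectra.
\begin{enumerate}[(1)]
\item The $G$-spectrum $B_LY$ satisfies $p$-descent. The counit $\Phi^LB_LY\to Y$ is an equivalence, and $\Phi^{L'}B_LY=0$ if $L'$ is $p$-perfect and not conjugate to $L$.
\item Suppose that $X$ and $X'$ satisfy $p$-descent in degrees $\geq n$. A map $f\colon X\to X'$ is a $\tau_{\geq n}$-equivalence if $\Phi^Lf$ is one for every $p$-perfect $L$.
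\item If $X$ satisfies $p$-descent in degrees $\geq n$, then $X\to\prod_{(L)}B_L\Phi^LX$ is a $\tau_{\geq n}$-equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Ad (1):} Every $p$-perfect subgroup of $H$ lies in $K=O^p(H)$. Thus $(G/K)^L\to(G/H)^L$ is a principal $H/K$-covering, and descent follows from \eqref{eq B}. Since $\Phi^L$ vanishes on the other blocks, $B_LY=e_LB_LY$. The remaining claims follow from Lemma~\ref{lem blocks}(2), from \eqref{eq B}, and from $(G/L)^L=W_L$.

\emph{Ad (2):} We show by induction on $|H|$ that $f^H$ is a $\tau_{\geq n}$-equivalence. If $H$ is not $p$-perfect, this follows by descent from the case of $O^p(H)$. If $H$ is $p$-perfect, let $M$ be the kernel or cokernel of the map of homotopy Mackey functors in a degree $i\geq n$. It vanishes on the proper subgroups of $H$. By Lemma~\ref{lem blocks}, $M(H)=e_HM(H)$ is the kernel or cokernel of $\pi_i\Phi^Hf$, hence zero.

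Part (3) follows from (1) and (2).
\end{proof}

\begin{prop}\label{prop completion}
The $G$-spectra $\sphere$ and $(KU_G)_p$ satisfy $p$-descent.
\end{prop}

\begin{proof}
Let $R$ be the uncompleted sphere or $KU_G$, let $K=O^p(H)$, and let $I$ be the kernel of the restriction $\pi_0^HR\to\pi_0^KR$. For a finite pointed $H$-complex $T$, the completion theorems of \cite{AHJM1,AHJM2} identify $\tilde R_H^*(E(H/K)_+\wedge T)$ with the $I$-adic completion of $\tilde R_H^*(T)$.

The marks of a virtual $H$-set at $H'$ and at $O^p(H')\leq K$ agree modulo $p$. The values of a character at $h$ and at its $p'$-part, which lies in $K$, agree modulo every prime above $p$. All prime ideals of $\pi_0^HR$ are pulled back along marks or character values, respectively. So each prime ideal containing $p$ contains $I$, and $I$ is nilpotent modulo $p$. Taking for $T$ a mod $p$ Moore space, we see that $R^H\to(R^K)^{hH/K}$ is an equivalence modulo $p$.
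\end{proof}

\section{Idempotent splittings of units and of $K$-theory}\label{s:units}

We prove Theorem~\ref{thm units} in \S\ref{ss:units}. In \S\ref{ss:K} and \S\ref{ss:psi} we describe the blocks of $k_G$ and the action of the Adams operations on them. Theorem~\ref{thm AP} is proved in \S\ref{ss:AP}.

\subsection{The blocks of the units}\label{ss:units}

\begin{proof}[Proof of Theorem~\ref{thm units}]
\emph{Ad i):} Let $\cF$ be $\cF_L$ or $\cF_L'$. The fixed points of $F(E\cF_+,X)$ are limits of fixed points of $X$ along restriction maps, and $\slo$ preserves limits up to $\tau_{\geq1}$-equivalence. Moreover, $F(E\cF_+,\slo R)=e_\cF\,\slo R$ is $1$-connective. As a presheaf it is therefore $\slo F(E\cF_+,R)=\slo(e_\cF R)$. The ring $e_{\cF_L}R$ is the product of $e_{\cF_L'}R$ and $R[e_L^{-1}]$, so the claim follows from Lemma~\ref{lem blocks}(3).

\emph{Ad ii):} We show that the natural $W_L$-equivariant composite
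\begin{equation}\label{eq units}
\Phi^L(\gl R)_{(p)}\simeq\bigl(e_L(\gl R)_{(p)}\bigr)^L\longrightarrow\gl(R^L)_{(p)}\longrightarrow\gl(\Phi^LR)_{(p)}
\end{equation}
is an equivalence. By Lemma~\ref{lem blocks}(2), $R^L\to\Phi^LR$ is the projection of rings onto the factor $(e_LR)^L$. Apply Lemma~\ref{lem blocks}(1) to the homotopy groups of $R$, and in degree zero to $u-1$ for a unit $u$. It shows that the homotopy of the factor $\gl((e_LR)^L)$ of $\gl(R^L)$ consists precisely of the elements that restrict trivially to all proper subgroups. The same lemma, applied to $(\gl R)_{(p)}$, identifies the $p$-localization of this group with the homotopy of the source of \eqref{eq units}.

\emph{Ad iii):} Since $\gl$ preserves limits up to $\tau_{\geq0}$-equivalence, $\gl R$ satisfies $p$-descent in degrees $\geq0$. So does its $p$-localization, because its positive homotopy groups are already $p$-local and the cohomology of a finite group commutes with localization. Now apply Proposition~\ref{prop reconstruction}(3) and ii).
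\end{proof}

\subsection{The blocks of $K$-theory}\label{ss:K}
A cyclic group is $p$-perfect exactly when its order is prime to $p$. From now on, $C$ always denotes such a subgroup of $G$. The group $\Gamma_C=(\Z/|C|)^\times$ acts on $RU(C)$ by Adams operations, and $W_C$ acts through a homomorphism $W_C\to\Gamma_C$ with kernel $W_C^0$. This makes $\Gamma_C$ a $W_C$-set.

The functor $V\mapsto V^L$ induces a map $k_G^L\to ku_p$, which is $W_L$-equivariant for the trivial action on the target. For $p$-perfect $L$, we write
\[ F_L\colon\Phi^Lk_G\simeq(e_Lk_G)^L\longrightarrow k_G^L\longrightarrow ku_p \]
for its restriction to the block.

\begin{prop}\label{prop K blocks}
If $L$ is $p$-perfect and not cyclic, then $\Phi^Lk_G=0$. For $L=C$ cyclic, there is a $W_C$-equivariant equivalence
\[ \Phi^Ck_G\simeq ku_p\wedge\Gamma_{C+} \]
under which $F_C$ is the fold map.
\end{prop}

\begin{proof}
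By Lemma~\ref{lem blocks}, $\pi_*\Phi^Lk_G=A[\beta]$, where $A\subset RU(L)\otimes\Z_p$ consists of the characters that vanish on all proper subgroups. This is zero unless $L$ is cyclic. For $L=C$, evaluation at a generator identifies $A$ with $\Z_p\otimes\Z[\zeta_{|C|}]$, and $\dim x^C$ with $|C|^{-1}$ times the trace of $x$. This ring is a Galois extension of $\Z_p$ with group $\Gamma_C$. By the normal basis theorem it is free over $\Z_p[\Gamma_C]$ on one generator $\theta$. The trace is surjective, so we may scale $\theta$ to achieve $\dim\theta^C=1$.

The diagram of $ku_p$-modules $(e_Ck_G)^C\to k_G^C\to ku_p$ depends only on the action groupoid of $G/C$, which is equivalent to $BC$. Indeed, the middle term is the $K$-theory of its representations, and the second map takes invariants. By Lemma~\ref{lem blocks}(3), the first term is the fibre of the restriction to the limit over its non-trivial connected coverings. Hence $W_C$ acts on the diagram through the group $\mathrm{hAut}(BC)$ of self-equivalences.

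This group has $\pi_0\cong\Gamma_C$, and its identity component is $BC$, which is $p$-locally acyclic. So $ku_p\wedge\mathrm{hAut}(BC)_+\to ku_p\wedge\Gamma_{C+}$ is an equivalence of ring spectra, and the action factors uniquely through $\Gamma_C$. The element $\theta$ now defines a $\Gamma_C$-equivariant module map $ku_p\wedge\Gamma_{C+}\to(e_Ck_G)^C$. It is an isomorphism on homotopy groups. Its composite with $F_C$ is the equivariant module map determined by $\dim\theta^C=1$, which is the fold map.
\end{proof}

\subsection{Adams operations}\label{ss:psi}
By Propositions~\ref{prop reconstruction}, \ref{prop completion} and~\ref{prop K blocks},
\begin{equation}\label{eq kG}
k_G\simeq\prod_{(C)}\tau_{\geq0}B_C(ku_p\wedge\Gamma_{C+}).
\end{equation}
For $q$ prime to $p|G|$, let $\psi^q\colon k_G\to k_G$ be induced by the classical operation $\psi^q$ on $ku_p$ and by multiplication by $q$ on each $\Gamma_C$. The next result shows that this agrees with the stable Adams operation of Hirata and Kono \cite{HK}, and that it restricts to $\kZ$.

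\begin{prop}\label{prop psi}
Up to homotopy, $\psi^q$ is the only self-map of $k_G$ that induces $x\beta^n\mapsto q^n\psi^q(x)\beta^n$ on $\pi_{2n}^Hk_G$ for all $H$ and $n$.
\end{prop}

\begin{proof}
Let $H=C\times P\leq G$ with $P$ a $p$-group. The product decomposition trivializes the action of $P$ on $k_G^C$. The descent isomorphism
\[ e_C\pi_{2n}^Hk_G=A\otimes RU(P)\longrightarrow\pi_{2n}(\Phi^Ck_G)^{hP}=\Z_p[\Gamma_C]\,\theta\otimes_{\Z_p} KU_p^{-2n}(BP) \]
is the Atiyah--Segal map on the second factor. So $\psi^q$ has the stated effect on this group. For arbitrary $H$, the characters in $e_C\pi_{2n}^Hk_G$ are supported on elements whose $p'$-part generates a conjugate of $C$ (cf.~\cite[\S2.1]{Boe2}). They are therefore detected on conjugates of subgroups $C\times P$, and the formula holds in general.

For uniqueness, let $f$ be a self-map that is zero on all homotopy groups. By \eqref{eq kG}, it suffices to show that each $\Phi^Cf$ is null as a $W_C$-map. The set $\Gamma_C$ is a union of orbits $W_C/W_C^0$, so $\Phi^Cf$ corresponds to finitely many maps $ku_p\to(\Phi^Ck_G)^{hW_C^0}$. By the transfer, we may replace $W_C^0$ by a Sylow $p$-subgroup $P$, whose preimage in $G$ is isomorphic to $C\times P$. The maps then factor through the self-map induced by $f$ on
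\[ \tau_{\geq0}(\Phi^Ck_G)^{hP}\simeq(e_Ck_G)^{C\times P}, \]
so they are zero on homotopy groups. This spectrum is a finite sum of copies of $ku_p$, and the elements of $[ku_p,ku_p]\cong\Z_p[[\Z_p^\times]]$ are detected on homotopy groups. Hence the maps are null.
\end{proof}

\subsection{Uniqueness of deloopings}\label{ss:AP}
We use two classical facts. There is a functor $\Theta$ from pointed spaces to spectra with $\Theta\Omega^\infty\simeq L_{K(1)}$ \cite{Bou87,Kuh}. The mod $p$ homotopy of $L_{K(1)}Y$ is obtained from that of $Y$ by inverting the Adams self-map \cite{Bou79}.

\begin{lemma}\label{lem AP}
Let $Y$ be a connective spectrum with $\Omega^\infty Y\simeq(BSU_p)^d$. Then $Y\to\tau_{\geq4}L_{K(1)}Y$ is an equivalence.
\end{lemma}

\begin{proof}
Applying $\Theta$ shows that the target $Y'$ is equivalent to $(\tau_{\geq4}KU_p)^d$. In large degrees the Adams map is a map of Moore spaces, and it acts bijectively on the mod $p$ homotopy of $(BSU_p)^d$. So $\pi_{2i}Y/p\to\pi_{2i}Y'/p$ is bijective for large $i$.

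For $i\geq2$, let $\alpha_1\in\pi_{2i+2p-3}S^{2i}$ be the usual element of order $p$, which is $\eta$ if $p=2$. On simply connected spaces with torsion-free homotopy concentrated in even degrees, the Toda bracket $x\mapsto\langle x,\alpha_1,p\rangle$ is a natural operation $\pi_{2i}\to\pi_{2i+2p-2}/p$. There is no further indeterminacy because $\pi_{2i+2p-2}S^{2i}$ is finite. On $BSU_p$ this operation is multiplication by $\beta^{p-1}$ up to a unit, since the complex $e$-invariant of $\alpha_1$ has order $p$ \cite{Ada}. It therefore induces bijections $\pi_{2i}/p\to\pi_{2i+2p-2}/p$ for both $\Omega^\infty Y$ and $\Omega^\infty Y'$.

By downward induction, $\pi_{2i}Y\to\pi_{2i}Y'$ is bijective modulo $p$ for all $i\geq2$. Both groups are finitely generated free $\Z_p$-modules, so the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm AP}]
The $G$-spectrum $X$ is $p$-local and $4$-connective. It satisfies $p$-descent in degrees $\geq4$, since this is a property of $\Omega^\infty X$. For $p$-perfect $L$, Lemma~\ref{lem blocks}(3) gives an equivalence of pointed $W_L$-spaces
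\[ \Omega^\infty\Phi^LX\simeq Z_L:=\Omega^\infty\tau_{\geq4}\Phi^Lk_G. \]
By Proposition~\ref{prop K blocks}, $Z_L$ is a finite product of copies of $BSU_p$. So Lemma~\ref{lem AP} gives $W_L$-equivariant equivalences $\Phi^LX\simeq\tau_{\geq4}L_{K(1)}\Phi^LX\simeq\tau_{\geq4}\Theta Z_L$. Proposition~\ref{prop reconstruction}(3) now yields
\[ X\simeq\prod_{(L)}\tau_{\geq4}B_L(\Theta Z_L), \]
and the same holds for $\tau_{\geq4}k_G$. The units satisfy the hypothesis of the theorem by translation by $1$.
\end{proof}

\section{The equivariant $J$-homomorphism}\label{s:J}

We identify the blocks of $J$ in \S\ref{ss:J blocks}. The stable Adams conjecture follows in \S\ref{ss:adams}, after a separate argument in degrees zero and one. We construct the splitting in \S\ref{ss:splitting} and compute the image of $J$ in \S\ref{ss:image}.

\subsection{The blocks of $J$}\label{ss:J blocks}
Let $\pic_G'\subset\pic_G$ consist of the components in the image of $J$, and let $Q_G$ be its $p$-completion. Write $Q$ for the corresponding spectrum when $G$ is trivial. Thus $Q$ is the $p$-completion of the even part of the Picard spectrum of the non-equivariant $p$-complete sphere $S_p$.

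Let $A(H)$ denote the Burnside ring. The group $\pi_0^H\gl\sphere=(A(H)\otimes\Z_p)^\times$ is naturally the product of a finite group $\mu(H)$ of order prime to $p$ and a finitely generated $\Z_p$-module. The higher homotopy groups are finite $p$-groups, and $\pi_0^H\pic_G'$ is finitely generated. Hence
\begin{equation}\label{eq pic}
\tau_{\geq1}Q_G\simeq\Sigma(\gl\sphere)_{(p)},\qquad \tau_{\geq1}\pic_G'\simeq\Sigma H\mu\times\tau_{\geq1}Q_G .
\end{equation}

Since $\Phi^LS^V=S^{V^L}$, the functor $\Phi^L$ induces a map $Q_G^L\to Q$. It is $W_L$-equivariant for the trivial action on $Q$. Restricting it to the block and passing to adjoints, we obtain
\[ \rho\colon Q_G\longrightarrow\prod_{(L)}B_LQ . \]

\begin{prop}\label{prop J blocks}
The map $\rho$ is a $\tau_{\geq1}$-equivalence. The $L$-component of $\rho\circ J\colon k_G\to\prod B_LQ$ is zero if $L$ is not cyclic. For $L=C$ it is adjoint to
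\[ ku_p\wedge\Gamma_{C+}\xrightarrow{\ \mathrm{fold}\ }ku_p\xrightarrow{\ J\ }Q . \]
\end{prop}

\begin{proof}
We have $\Phi^L\sphere=S_p$. On $1$-connective covers, $\Phi^L\rho$ is the suspension of the equivalence \eqref{eq units} for $R=\sphere$. By \eqref{eq pic} and the proof of Theorem~\ref{thm units}~iii), $Q_G$ satisfies $p$-descent in degrees $\geq1$. So the first claim follows from Proposition~\ref{prop reconstruction}.

The identification $\Phi^LS^V=S^{V^L}$ is symmetric monoidal and natural in self-equivalences of $BL$. The $L$-component of $\rho J$ is therefore adjoint to the $W_L$-map $J\circ F_L$. Now apply Proposition~\ref{prop K blocks}.
\end{proof}

\subsection{The stable Adams conjecture}\label{ss:adams}
We need the non-equivariant theorem in the following form.

\begin{thm}[\cite{Fri80,BK,Fri26}]\label{thm classical}
If $q$ is prime to $p$, then $J\circ\psi^q\simeq J$ as maps of spectra $ku_p\to Q$.
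\end{thm}

\begin{rem}
Several variants appear in the literature, so we recall how Sullivan's Galois symmetry gives this one. By Suslin \cite{Sus}, $K(\mathbb C)_p\simeq ku_p$. An automorphism of $\mathbb C$ that raises $p$-power roots of unity to the $q$-th power acts as $\psi^q$. On $K(\mathbb C)$, the map $J$ is the Betti realization of the motivic $J$-homomorphism \cite[\S16]{BH}, which is natural in the field. After $p$-completion, Betti realization factors through \'etale motivic spectra over $\mathbb C$. By Bachmann \cite{Bac}, these are just $p$-complete spectra, whose only symmetric monoidal self-equivalence is the identity.
\end{rem}

Proposition~\ref{prop J blocks} controls neither $\pi_0$ nor the factor $\Sigma H\mu$. For these we use Brauer induction.

\begin{lemma}\label{lem low}
Let $f=J\psi^q-J\colon\kZ\to\pic_G'$. Then $f$ is zero on $\underline\pi_0$. Its lift $\tilde f\colon\kZ\to\tau_{\geq1}\pic_G'$ becomes null after projection to $\Sigma H\underline\pi_1\pic_G'$.
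\end{lemma}

\begin{proof}
Let $E$ be the zeroth homotopy Mackey functor of the fibre of $f$. Since $\underline\pi_1\kZ=0$, there is an exact sequence
\[ 0\longrightarrow\underline\pi_1\pic_G'\longrightarrow E\longrightarrow RU(-). \]
It suffices to find a section of $E\to RU(-)$. Indeed, $f$ is then zero on $\underline\pi_0$, and the projection of $\tilde f$ factors through $\tau_{\leq1}\kZ=HRU(-)$ as the class of this split extension.

As the components of $\Omega^\infty\kZ$ are simply connected, the $p$-complete sphere $S^x$ is defined up to canonical homotopy class of equivalences by $x\in RU(H)$. An element of $E(H)$ is a pair $(x,h)$, where $h\colon S^x\to S^{\psi^qx}$ is a homotopy class of equivalences. Addition is the smash product, and transfer is the norm. The geometric fixed points of both spheres carry complex orientations, so $\Phi^Kh$ has a degree $d_K(h)\in\Z_p^\times$ for each $K\leq H$. Put
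\[ E'(H)=\bigl\{(x,h)\ \big|\ d_K(h)=q^{\dim x^K}\text{ for all }K\leq H\bigr\}. \]
These are subgroups, and they are closed under restriction and conjugation. They are closed under transfer by \eqref{eq diagonal} and the double coset formula for induced representations. The map $E'\to RU(-)$ is injective, because a unit of $A(H)\otimes\Z_p$ is determined by its marks.

Let $\lambda$ be a one-dimensional representation of $H$. As $q$ is prime to $|H|$, the characters $\lambda$ and $\lambda^q$ have the same kernel. The map $z\mapsto z^q$ from $S^\lambda$ to $S^{\lambda^q}$ has degree $q$ on $K$-fixed points if $K\leq\ker\lambda$, and degree one otherwise. It is thus a $p$-adic equivalence, and it lifts $\lambda$ to $E'(H)$. By Brauer's induction theorem, such representations generate the Mackey functor $RU(-)$. Hence $E'\to RU(-)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm adams}]
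We show that both components of $\tilde f$ in the decomposition \eqref{eq pic} are null. The component in $\Sigma H\mu$ is null by Lemma~\ref{lem low}.

Put $Y=\prod B_LQ$. By Proposition~\ref{prop J blocks}, the other component is a map to $\tau_{\geq1}Y$. The fibre of $\tau_{\geq1}Y\to Y$ has homotopy only in negative degrees, and $\kZ$ is connective. So it suffices to show that the composite to $Y$ is null. That composite is the restriction of $\rho J\psi^q-\rho J$ to $\kZ$. By Proposition~\ref{prop J blocks} and the definition of $\psi^q$, its non-cyclic components vanish, and its $C$-component is adjoint to
\[ ku_p\wedge\Gamma_{C+}\xrightarrow{\ \mathrm{fold}\ }ku_p\xrightarrow{\ J\psi^q-J\ }Q . \]
The second map carries the trivial $W_C$-action, and it is null by Theorem~\ref{thm classical}.
\end{proof}

\subsection{The splitting}\label{ss:splitting}
We first describe $\SK$. For $p$-groups and for abelian groups, compare \cite{BGS,Li}.

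\begin{lemma}\label{lem SK}
There is an equivalence $\SK\simeq\prod_{(C)}B_C(L_{K(1)}S_p)$, where all Weyl groups act trivially. The map $\sphere\to\SK$ is a map of $G$-$E_\infty$ rings.
\end{lemma}

\begin{proof}
The ring $\Phi^HKU_G$ is zero unless $H$ is cyclic, and in that case $|H|$ is invertible in it \cite[\S7.7]{tD}. Together with Proposition~\ref{prop K blocks}, this shows that a map $f$ is a $KU_G/p$-equivalence if and only if every $\Phi^Cf$ is a $K(1)$-equivalence. The product is local by adjunction, and the map to it from $\sphere$ is a local equivalence by Proposition~\ref{prop reconstruction}(1). The subgroups $C$ form a family, so the last claim follows from \S\ref{ss:prelim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm splitting}]
For odd $p$, the spectrum $L_{K(1)}S_p$ is the fibre of $\psi^r-1$ on $KU_p$. Its positive homotopy groups are finite, and the image of $J$ maps onto them \cite{Ada,Bou79}. So $j=\tau_{\geq1}L_{K(1)}S_p$ lies in a cofibre sequence
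\[ \tau_{\geq2}ku_p\xrightarrow{\ \psi^r-1\ }\tau_{\geq2}ku_p\xrightarrow{\ \partial\ }\Sigma j . \]
Theorem~\ref{thm classical} provides $\alpha\colon j\to\slo S_p$ with $\Sigma\alpha\circ\partial\simeq J$. The composite $j\to\slo S_p\to\slo L_{K(1)}S_p$ induces surjections between finite groups of the same order, so it is an equivalence.

By Lemma~\ref{lem SK} and Proposition~\ref{prop J blocks},
\[ j_G\simeq\prod_{(C)}\tau_{\geq1}B_Cj,\qquad\slo\sphere\simeq\prod_{(L)}\tau_{\geq1}B_L(\slo S_p). \]
Let $\alpha_G$ be the product of the maps $\tau_{\geq1}B_C\alpha$, followed by the inclusion of the cyclic factors. By Proposition~\ref{prop J blocks}, $J$ is the composite of $\alpha_G$ with the map whose $C$-component is adjoint to the desuspension of $\partial\circ\mathrm{fold}$. This proves i).

By Theorem~\ref{thm units}~ii), applying $\Phi^C$ to $j_G\to\slo\SK$ gives the equivalence $j\to\slo L_{K(1)}S_p$. For non-cyclic $p$-perfect $L$, the functor $\Phi^L$ kills both source and target. Both are $1$-connective and satisfy $p$-descent in degrees $\geq1$. So ii) follows from Proposition~\ref{prop reconstruction}(2).
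\end{proof}

At every prime, Sullivan's theorem gives a splitting of pointed spaces $\Omega^\infty\slo S_p\simeq\mathrm{Im}J\times\mathrm{Cok}J$ such that the real $J$-homomorphism from $SO_p$ factors through $\mathrm{Im}J$; see \cite[Ch.~5]{MM}.

\begin{cor}\label{cor spaces}
For every finite group $G$ and every prime $p$, the $G$-connected cover of the $G$-space
\[ T\longmapsto\prod_{(C)}\Map\bigl((T^C)_{hW_C},\mathrm{Im}J\bigr) \]
is a direct factor of the $G$-connected cover of $\Omega^\infty\sphere$. On $G$-connected covers, the real equivariant $J$-homomorphism factors through it.
\end{cor}

\begin{proof}
Translation identifies the $G$-connected cover of $\Omega^\infty\sphere$ with $\Omega^\infty\slo\sphere$. By Proposition~\ref{prop J blocks} and \eqref{eq B}, this is the $G$-connected cover of
\[ T\longmapsto\prod_{(L)}\Map\bigl((T^L)_{hW_L},\Omega^\infty\slo S_p\bigr). \]
Now insert Sullivan's splitting. As in Proposition~\ref{prop J blocks}, the $L$-component of the real $J$-homomorphism is given by $V\mapsto V^L$ followed by the classical one. It vanishes for non-cyclic $L$, since then $\Phi^LKO_G=0$ \cite{MNN}.
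\end{proof}

Theorem~\ref{thm splitting} is a statement about one group at a time, and this cannot be improved.

\begin{example}
Let $p$ be odd, and let $G$ have prime order $\ell\equiv1\bmod p$. Elements of $\pi_*^G\sphere$ are detected by their underlying class and their geometric fixed points. Let $x$ generate $\pi_{2p-3}S_p\cong\Z/p$. The inflation of $x$ is $(x,x)$. Its transfer in $\slo\sphere$ is $(\ell x,x)=(x,x)$ by \eqref{eq diagonal}, so the two agree. In $j_G$ they differ, because an additive transfer has trivial geometric fixed points. As $\alpha_G$ is injective on homotopy groups, it cannot commute with inflation.
\end{example}

\subsection{The image of $J$}\label{ss:image}

\begin{proof}[Proof of Theorem~\ref{thm image}]
\emph{Ad i):} By \eqref{eq B} and Lemma~\ref{lem SK}, $\pi_{2n-1}^Gj_G$ is the sum of the groups $\pi_{2n-1}F(BW_{C+},L_{K(1)}S_p)$. These are the stated cokernels, because $KU_p^*(BW_C)$ is concentrated in even degrees. By the proof of Theorem~\ref{thm splitting}, $J$ is the sum of the maps
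\[ \pi_{2n}(ku_p\wedge\Gamma_{C+})^{hW_C}\xrightarrow{\ \mathrm{fold}\ }KU_p^{-2n}(BW_C)\longrightarrow KU_p^{-2n}(BW_C)/(\psi^r-1), \]
followed by the split injection $\alpha_G$. On each orbit $W_C/W_C^0$ of $\Gamma_C$, the fold map induces the transfer.

\emph{Ad ii):} The order of $W_C/W_C^0$ is prime to $p$, so the transfers are surjective. Moreover, the source of the fold map is
\[ \bigl(KU_p^{-2n}(BW_C^0)\otimes\Z[\Gamma_C]\bigr)^{W_C/W_C^0}. \]
Taking invariants is exact here, so the fold map identifies $KU_p^{-2n}(BW_C)$ with the $\Gamma_C$-coinvariants of its source. The positive integers prime to $p|G|$ are dense in $\Z_p^\times\times\Gamma_C$. Hence the image of $J$ is the group of coinvariants of $\pi_{2n}^Gk_G$ under all $\psi^q$. By Proposition~\ref{prop psi}, $\psi^q$ permutes the basis of irreducible characters up to the factor $q^n$. Each orbit thus contributes $\Z/w_n(\chi)$.

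\emph{Ad iii):} Choose a prime $\ell\equiv1\bmod p$, and let $G=C_\ell\rtimes C_{p^2}$, where $C_{p^2}$ acts non-trivially through its quotient of order $p$. For $C=C_\ell$ we have $W_C=C_{p^2}$ and $W_C^0=C_p$. Take $n=1$. The $C$-summand in i) is the quotient of $RU(C_{p^2})\otimes\Z_p$ by the relations $[\chi]=q[\chi^q]$, for $q$ prime to $p$ and $\chi$ irreducible. It is $\Z/p^2\oplus\Z/p$, generated by $[\lambda]$ and $[\lambda^p]$ for a faithful character $\lambda$.

The trivial character of $C_p$ has transfer $\sum_{a=1}^{p-1}a^{-1}[\lambda^p]=0$. The transfer of a non-trivial character is a unit multiple of
\[ \sum_{i=0}^{p-1}(1+ip)^{-1}[\lambda]=p[\lambda]. \]
So the $C$-summand of the image of $J$ has order $p$ and is generated by $p[\lambda]$. This element is divisible by $p$ in $\pi_1^G\sphere$, but not in the image of $J$. Hence that image is not a direct summand.
\end{proof}

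\end{document}
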